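\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\qn}{Q^{\max}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[Essential self-adjointness of graph Laplacians]{A short proof of essential self-adjointness for Laplacians on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Keller, Masamune and Wojciechowski proved form uniqueness and essential self-adjointness for the Laplacian on a weighted graph under a completeness condition given by an intrinsic metric. We give a short, self-contained proof of their theorem, without local finiteness or a bound on the jump size. The main step consists of summing an inequality between four numbers over the edges and cancelling one finite term.
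\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold, the Laplacian is determined by its action on test functions. This principle is due, in its various forms, to Gaffney \cite{Ga}, Chernoff \cite{Che} and Strichartz \cite{Str}. Versions for graphs with a bounded number of neighbors per vertex were obtained by Torki-Hamza \cite{TH} and Milatovic \cite{Mi}. Using the intrinsic metrics of Frank, Lenz and Wingert \cite{FLW}, Huang, Keller, Masamune and Wojciechowski \cite[Theorem~1]{HKMW} found a version for general weighted graphs. It is the subject of this note.

The substance of their theorem is that $(\Delta+1)u=0$ has no non-zero square integrable solution. The proofs of this fact known to us take one of two routes. The first goes through a Caccioppoli inequality. In \cite{HKMW} this takes four lemmas: absolute convergence of certain double series, an integrated Leibniz rule, Green's formula, and the inequality itself. Hua and Keller \cite{HuK} extended this route to $L^p$ Liouville theorems, see also the book \cite[Chapter~12]{KLW} and the recent survey \cite{KLS}. The second route applies Green's formula in the form of a ground state transform. It is used for magnetic Schr\"odinger operators by Milatovic and Truc \cite{MT}, G\"uneysu, Keller and Schmidt \cite{GKS} and Schmidt \cite{Sch}. Both routes sum by parts to produce an energy term, which is then absorbed or discarded. When balls are infinite, the cut-off functions are not finitely supported and the summation by parts needs its own justification.

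Here we do not form the energy term at all. We move the diagonal part of $\Delta$ to one side of the equation and take absolute values. From then on every series has non-negative terms and may be rearranged freely. No Leibniz rule, Green's formula, Caccioppoli inequality or approximation is needed for the uniqueness of solutions, and the hypothesis on the degree is used only to see that one sum is finite.

The simplification lies in this arrangement. The theorem is not new, and neither is the underlying algebra: inequality \eqref{e:four} below comes from the pointwise identity behind the ground state transform, so the second route is the closest earlier work (see Remark~\ref{r:credit}).

Section~\ref{s:setup} fixes the notation and states the theorem (Theorem~\ref{t:main}), along with its consequence for complete locally finite graphs (Theorem~\ref{t:lf}). Both are proved in Section~\ref{s:unique}. Appendix~\ref{s:HR} contains a fact about path metrics which is needed only for Theorem~\ref{t:lf}. Apart from basic Hilbert space theory, no outside result is used. The results of \cite{HKMW} on the Cauchy boundary of incomplete graphs are not treated.

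\section{The set up and main results}\label{s:setup}

\subsection{Weighted graphs}
Our notation is that of \cite{HKMW}. A \emph{weighted graph} $(X,w,\mu)$ consists of a countably infinite set $X$, a measure $\mu:X\to(0,\infty)$, and a symmetric function $w:X\times X\to[0,\infty)$ with $w(x,x)=0$ and $\sum_y w(x,y)<\infty$ for every $x$. We write $x\sim y$ if $w(x,y)>0$. The graph is \emph{locally finite} if $\{y\mid y\sim x\}$ is finite for every $x$. Sums without a stated range run over $X$.

\subsection{Weighted degree and intrinsic metrics}
The \emph{weighted degree} is
\[
\Deg(x)=\frac1{\mu(x)}\sum_y w(x,y).
\]
A pseudo metric $d:X\times X\to[0,\infty)$ is \emph{intrinsic} if
\begin{equation}\label{e:intrinsic}
\sum_y w(x,y)d(x,y)^2\le\mu(x),\qquad x\in X.
\end{equation}
Its \emph{balls} are the sets $B_r(x)=\{y\mid d(x,y)\le r\}$.

On a connected graph, symmetric edge lengths $\sigma(x,y)>0$, $x\sim y$, define a \emph{path pseudo metric}: $d(x,y)$ is the infimum of $\sum_{i=1}^n\sigma(x_{i-1},x_i)$ over all paths $x=x_0\sim\dots\sim x_n=y$, $n\ge0$. For locally finite graphs this is a metric, see Appendix~\ref{s:HR}.

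\subsection{Forms and operators}
Functions are real valued. We write $C_c(X)$ for the span of the indicator functions $1_x$, $x\in X$, and $\as{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(X,\mu)$. On
\[
F=\Big\{u:X\to\R\ \Big|\ \sum_y w(x,y)|u(y)|<\infty\text{ for all }x\in X\Big\}
\]
the \emph{formal Laplacian} is defined by
\[
\Delta u(x)=\frac1{\mu(x)}\sum_y w(x,y)(u(x)-u(y)).
\]
Let
\[
\qn(u,v)=\frac12\sum_{x,y}w(x,y)(u(x)-u(y))(v(x)-v(y)),
\]
with domain $D(\qn)=\{u\in L^2(X,\mu)\mid \qn(u,u)<\infty\}$. This domain contains $C_c(X)$ and, by Fatou's lemma, is a Hilbert space for the inner product $\qn(\cdot,\cdot)+\as{\cdot,\cdot}$. Let $D(Q)$ be the closure of $C_c(X)$ in this Hilbert space and $Q$ the restriction of $\qn$ to it.

Being closed, densely defined and non-negative, $Q$ has an associated non-negative self-adjoint operator $L$. It satisfies $D(L)\subseteq D(Q)$ and $\as{Lu,v}=Q(u,v)$ for $u\in D(L)$, $v\in D(Q)$, and $L+1$ maps $D(L)$ onto $L^2(X,\mu)$.

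\subsection{Main results}

\begin{theorem}\label{t:main}
Let $(X,w,\mu)$ be a weighted graph with an intrinsic pseudo metric $d$ such that $\Deg$ is bounded on every ball. Then
\begin{itemize}
\item[(a)] $D(Q)=D(\qn)$;
\item[(b)] $D(L)=\{u\in L^2(X,\mu)\cap F\mid\Delta u\in L^2(X,\mu)\}$, and $L$ acts as $\Delta$;
\item[(c)] if $\Delta C_c(X)\subseteq L^2(X,\mu)$, then $L_c=\Delta|_{C_c(X)}$ is essentially self-adjoint, with closure $L$.
\end{itemize}
\end{theorem}

\begin{rem}
In \cite[Theorem~1]{HKMW}, $\Deg$ is required to be bounded on the larger set formed by a ball and all neighbors of its vertices. Hence Theorem~\ref{t:main} contains that result. That a bound on the balls themselves suffices is also known, see \cite[Theorem~12.21]{KLW}.
\end{rem}

A self-adjoint extension of $L_c$ is \emph{Markovian} if its form is a Dirichlet form. The next statement is \cite[Theorem~2]{HKMW}.

\begin{theorem}\label{t:lf}
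Let $(X,w,\mu)$ be connected, locally finite and complete with respect to an intrinsic path metric. Then $D(L)=\{u\in L^2(X,\mu)\mid\Delta u\in L^2(X,\mu)\}$, the operator $L_c$ is essentially self-adjoint, and $L$ is its only Markovian extension.
\end{theorem}

\section{Uniqueness of solutions}\label{s:unique}

\subsection{Square integrable solutions}
For real numbers $a,b,s,t$, two applications of $2pq\le p^2+q^2$ give
\begin{equation}\label{e:four}
ab(s^2+t^2)=2(as)(bt)+ab(s-t)^2\le a^2s^2+b^2t^2+\tfrac12(a^2+b^2)(s-t)^2.
\end{equation}

\begin{pro}\label{p:unique}
Under the assumptions of Theorem~\ref{t:main}, if $u\in L^2(X,\mu)\cap F$ and $(\Delta+1)u=0$, then $u=0$.
\end{pro}

\begin{proof}
The equation reads $\big(\mu(x)+\sum_y w(x,y)\big)u(x)=\sum_y w(x,y)u(y)$, so $f=|u|$ satisfies
\begin{equation}\label{e:sub}
\Big(\mu(x)+\sum_y w(x,y)\Big)f(x)\le\sum_y w(x,y)f(y),\qquad x\in X.
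\end{equation}
Fix $o\in X$ and $R>0$, and let $\eta=(R-d(o,\cdot))_+$. Then $|\eta(x)-\eta(y)|\le d(x,y)$ and
\[
S:=\sum_{x,y}w(x,y)f(x)^2\eta(x)^2\le R^2\|f\|^2\sup_{B_R(o)}\Deg<\infty.
\]
Multiply \eqref{e:sub} by $f(x)\eta(x)^2$ and sum over $x$. Then use \eqref{e:four} with $(a,b,s,t)=(f(x),f(y),\eta(x),\eta(y))$, and finally \eqref{e:intrinsic}. As $w$ is symmetric and all terms are non-negative, $x$ and $y$ may be interchanged in any sum, and we get
\begin{align*}
\|\eta f\|^2+S
&\le\sum_{x,y}w(x,y)f(x)f(y)\,\frac{\eta(x)^2+\eta(y)^2}{2}\\
&\le S+\frac12\sum_{x,y}w(x,y)f(x)^2d(x,y)^2\ \le\ S+\frac12\|f\|^2.
\end{align*}
Cancelling $S$ yields $R^2f(o)^2\mu(o)\le\|\eta f\|^2\le\frac12\|f\|^2$. Since $R$ and $o$ are arbitrary, $f=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:lf}}
The remaining steps are the standard ones from \cite{KL,HKLW,HKMW}. We write them out; each amounts to testing against $1_x$.

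\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $u\in D(\qn)$ and $x\in X$. Both $\sum_y w(x,y)$ and $\sum_y w(x,y)(u(x)-u(y))^2$ are finite. By the Cauchy--Schwarz inequality, so is $\sum_y w(x,y)|u(x)-u(y)|$, whence $u\in F$. Only pairs containing $x$ contribute to $\qn(u,1_x)$, so
\begin{equation}\label{e:test}
\qn(u,1_x)=\sum_y w(x,y)(u(x)-u(y))=\mu(x)\Delta u(x).
\end{equation}

(a) If $u\in D(\qn)$ is orthogonal to the closed subspace $D(Q)$, then \eqref{e:test} gives $0=\qn(u,1_x)+\as{u,1_x}=\mu(x)(\Delta+1)u(x)$ for all $x$. Thus $u=0$ by Proposition~\ref{p:unique}.

(b) Let $T$ be the restriction of $\Delta$ to the set on the right hand side of (b). For $u\in D(L)$, we have $\mu(x)Lu(x)=Q(u,1_x)=\mu(x)\Delta u(x)$ by \eqref{e:test}. Hence $T+1$ extends $L+1$. The former is injective by Proposition~\ref{p:unique} and the latter is surjective, so $T=L$.

(c) Let $u\in L^2(X,\mu)$. Since $\Delta1_x\in L^2(X,\mu)$, the series
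\[
\as{u,\Delta 1_x}=\mu(x)\Deg(x)u(x)-\sum_y w(x,y)u(y)
\]
converges absolutely for every $x$. Hence $u\in F$ and $\as{u,\Delta1_x}=\mu(x)\Delta u(x)$. As the functions $1_x$ span $C_c(X)$, this says that $L_c^*=T$. By (b), the closure of $L_c$ is $L_c^{**}=L^*=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lf}]
Balls are finite by Lemma~\ref{l:HR}, so Theorem~\ref{t:main} applies. By local finiteness, every function lies in $F$ and $\Delta C_c(X)\subseteq C_c(X)$. This gives the formula for $D(L)$ and shows that $L$ is the only self-adjoint extension of $L_c$. Its form $Q=\qn$ is a Dirichlet form, because replacing $u$ by $(u\vee0)\wedge1$ increases neither $|u(x)|$ nor $|u(x)-u(y)|$.
\end{proof}

\begin{rem}\label{r:credit}
The ground state transform rests on the identity
\[
(a-b)(as^2-bt^2)=(as-bt)^2-ab(s-t)^2,
\]
see \cite{FLW,HaK} or the proof of \cite[Lemma~2.5]{Sch}. Expanding the left hand side, dropping $(as-bt)^2$ and making the customary estimate $2ab\le a^2+b^2$ gives \eqref{e:four}. The passage from $u$ to $|u|$ in \eqref{e:sub} is Kato's inequality for graphs \cite{DM}, and $\eta$ is a multiple of the usual distance cut-off.
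\end{rem}

\begin{rem}
The proof of Proposition~\ref{p:unique} uses only that $0\le f\in L^2(X,\mu)$, that \eqref{e:sub} holds, and that $S<\infty$. As a by-product, Theorem~\ref{t:main} remains true if merely $\min\{\Deg,1/\mu\}$ is bounded on every ball.

To see this, take $f=(|u|-\varepsilon)_+$ with $\varepsilon>0$. Then \eqref{e:sub} is trivial where $f(x)=0$. Elsewhere it follows from \eqref{e:sub} for $|u|$ by subtracting $\varepsilon\sum_y w(x,y)$ from both sides. Suppose $\min\{\Deg,1/\mu\}\le C$ on $B_R(o)$. The vertices of this ball with $\Deg\le C$ contribute at most $CR^2\|f\|^2$ to $S$. The others have $\mu\ge1/C$, so only finitely many of them satisfy $|u|>\varepsilon$. Hence $S<\infty$ and $f=0$ for every $\varepsilon$, that is, $u=0$. For $d=0$, this recovers the known case $\inf\mu>0$, see \cite{KL}.
\end{rem}

\appendix

\section{Finiteness of balls}\label{s:HR}

The following lemma is one implication of the Hopf--Rinow type theorem \cite[Theorem~A.1]{HKMW}, see also \cite{Mi}. The argument is that of K\"onig's lemma.

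\begin{lem}\label{l:HR}
A path pseudo metric $d$ on a connected, locally finite graph is a metric. If it is complete, then all of its balls are finite.
\end{lem}

\begin{proof}
A path from $x$ to $z\ne x$ starts with one of the finitely many edges at $x$. Therefore
\[
d(x,z)\ge\min_{y\sim x}\big(\sigma(x,y)+d(y,z)\big)\ge\min_{y\sim x}\sigma(x,y)>0.
\]
So $d$ is a metric, and convergent sequences are eventually constant. The first inequality also shows that $B_r(x)\setminus\{x\}$ is covered by the finitely many balls $B_{r-\sigma(x,y)}(y)$, $y\sim x$. If $B_r(x)$ is infinite, then so is one of these, and in particular its radius is non-negative. Iterating, we obtain $x=x_0\sim x_1\sim\dots$ with $\sum_n\sigma(x_n,x_{n+1})\le r$. This is a Cauchy sequence, and it does not converge since $x_{n+1}\ne x_n$ for all $n$.
\end{proof}

\end{document}
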